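# Minimal dominating sets by simultaneous flipping: comparability graphs, C₄-free graphs, and a dichotomy for χ-bounded classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimal dominating sets of comparability graphs and of C₄-free graphs can be enumerated in incremental polynomial time. For both classes, even output-polynomial time was open. Under the Exponential Time Hypothesis (ETH), we determine exactly which χ-bounded hereditary classes admit an output-polynomial algorithm. We also classify the H-free graphs for every H outside one explicit family.

## 1. Introduction

Dom-Enum is the problem of listing the family 𝒟(G) of inclusion-minimal dominating sets of an n-vertex graph G. An algorithm is *output-polynomial* if its total time is polynomial in n + |𝒟(G)|. It runs in *incremental polynomial time* if, after i outputs, it finds the next solution or stops in time polynomial in n + i.

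A graph is *H-free* if it has no induced copy of H, and *co-bipartite* if its vertex set is the union of two cliques. A hereditary class is *χ-bounded* if the chromatic number of its members is bounded by a function of their clique number.

### Previous results

Kanté, Limouzy, Mary and Nourine [9] showed that Dom-Enum is equivalent to hypergraph dualization, even on co-bipartite graphs. The general problem is solvable in quasi-polynomial time (Fredman and Khachiyan [5], recently improved in [15]). Kobayashi, Kurita and Wasa [11] proved that under ETH it has no output-polynomial algorithm, even on co-bipartite graphs.

Output-polynomial or better algorithms were known for the following classes, among others:

- line graphs and graphs of girth at least 7, by the flipping method of Golovach, Heggernes, Kratsch and Villanger [6];
- chordal graphs (Kanté et al. [10]);
- (K_t + K₂)-free, paw-free and diamond-free graphs (Bonamy et al. [1]);
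- comparability graphs of posets that have bounded dimension or, more generally, exclude a fixed standard example (Bonamy et al. [2]);
- graphs of bounded VC-dimension (Mary [12]).

In October 2026, [11] listed three open cases: comparability graphs, C₄-free graphs and 2K₃-free graphs. We settle the first two.

### New results

**Theorem A.** Let 𝒞 be a χ-bounded hereditary class. If some co-bipartite graph is not in 𝒞, then Dom-Enum on 𝒞 is solvable in incremental polynomial time.

By [11], under ETH, every other χ-bounded hereditary class has no output-polynomial algorithm. So Theorem A completes a dichotomy.

Call a graph H *tame* if it is co-bipartite and has a clique K such that H − K is a forest. Call H *exceptional* if its vertices can be partitioned into a clique K and a triangle {x, r, s} such that x has at most one neighbour in K, and any such neighbour is adjacent to r but not to s.

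**Theorem B.** Fix a graph H.

1. If H is tame, Dom-Enum on H-free graphs is solvable in incremental polynomial time.
2. If H is neither tame nor exceptional, Dom-Enum on H-free graphs has no output-polynomial algorithm unless ETH fails.

**Corollary.** Dom-Enum is solvable in incremental polynomial time on comparability graphs, weakly chordal graphs, C₄-free graphs, and (K_t − e)-free graphs for each fixed t.

*Proof.* The graphs C₄ and K_t − e are tame. Comparability graphs and weakly chordal graphs are perfect, so it suffices to show that both classes exclude the *prism*, the co-bipartite graph formed by two triangles joined by a perfect matching. The prism is the complement of C₆, so it is not weakly chordal. In a poset, an element comparable to the middle of a three-element chain is also comparable to one of its ends. So the prism is not a comparability graph. ∎

The prism and 2K₄ are co-bipartite but neither tame nor exceptional. Thus, under ETH, χ-boundedness cannot be dropped from Theorem A. To my knowledge, no co-bipartite H was previously known to give a hard class.

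I do not settle the exceptional graphs that are not tame, which include 2K₃. The algorithm stores its previous outputs, so I make no claim of polynomial space or polynomial delay.

### Method and credit

The flipping method [6] starts from the maximal independent sets. It exchanges an isolated vertex of a solution for a neighbour and then repairs the result. We flip a whole subset of a maximal independent set at once. Distinct flips give distinct solutions, so we can afford to try them all. We then show that if a solution is still missing, there is a certificate of this that meets every maximal independent set in a flippable set.

Searching for such a certificate through its small traces is Mary's idea [12]. That paper bounds the number of candidates by the Sauer–Shelah lemma. Our classes have unbounded VC-dimension, so we instead combine the count of flips with the linear-algebra proof of that lemma (see Smolensky [13]). The lower bound adapts the padding construction of [11].

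**Notation.** Write V = V(G). For X ⊆ V, N(X) and N[X] denote the unions of the open and closed neighbourhoods of the vertices of X. For a dominating set X, prune(X) is the minimal dominating subset obtained by greedy deletion in a fixed order. A *transversal* of a set family is a set meeting all its members.

## 2. The general algorithmic theorem

Call Y ⊆ V *h-rich* if the following holds. For every Y′ ⊆ Y with |Y′| ≤ h and all subsets Y₁, …, Y_h of Y′, there is a clique of h distinct vertices f₁, …, f_h outside Y′ with N(f_i) ∩ Y′ = Y_i for all i.

**Theorem C.** Let h, c ≥ 1, and suppose that every h-rich set of G induces a c-colourable subgraph. Given G and L ⊆ 𝒟(G), one can find a member of 𝒟(G) ∖ L, or report that none exists, in time (n + |L|)^{O(h+c)}.

For fixed h and c, iterating from L = ∅ gives incremental polynomial time.

**Proof of Theorems A and B(1) from Theorem C.** Let G be H-free, let h = |V(H)|, and let K be a clique of H. Then:

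> (∗) Every h-rich set of G induces an (H − K)-free graph.

Indeed, suppose that a subset Y′ of a rich set induces H − K. Prescribe as the first |K| sets Y_i the neighbourhoods of the vertices of K in H − K. This yields an induced copy of H.

If H is co-bipartite, take K to be one of its two cliques. By (∗), rich sets have clique number less than h. In a χ-bounded hereditary class they therefore have bounded chromatic number. This proves Theorem A.

If H is tame, apply (∗) again with H − K a forest. A co-bipartite forest has at most three vertices or is 2K₂ or P₄, so it is an induced subgraph of P₅. Hence rich sets are P₅-free and have bounded clique number. The P₅-free graphs are χ-bounded (Gyárfás [7]), which proves Theorem B(1). ∎

## 3. Proof of Theorem C

The algorithm has four steps, each of which generates minimal dominating sets. **As soon as a generated set is not in L, the algorithm returns it.** If all four steps finish, it reports that L = 𝒟(G).

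### 3.1 Flips

**Step 1.** Generate the family ℐ of maximal independent sets of G.

This can be done with polynomial delay [14], and every such set is a minimal dominating set. If the step finishes, then |ℐ| ≤ |L|.

For I ∈ ℐ, define the family of *flippable sets*

𝒰(I) = { N(F) ∩ I : F ⊆ V ∖ I }.

It contains ∅ and is closed under unions. For U ∈ 𝒰(I), put

F_U = { x ∈ V ∖ I : N(x) ∩ I ⊆ U }.

**Lemma 1.** The set (I ∖ U) ∪ F_U is dominating. Its pruning, denoted flip(I, U), meets I exactly in I ∖ U.

*Proof.* A vertex outside I either lies in F_U or has a neighbour in I ∖ U. If U = N(F) ∩ I, then F ⊆ F_U, so U is dominated too. The vertices of I ∖ U have no neighbour in (I ∖ U) ∪ F_U, so pruning keeps them. ∎

**Step 2.** For each I ∈ ℐ, compute 𝒰(I) by closing {∅} under the maps U ↦ U ∪ (N(x) ∩ I), for x ∉ I. Generate flip(I, U) for each new U.

For fixed I, these solutions are distinct by Lemma 1. So the step takes time polynomial in n + |L|. If it finishes, then

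|ℐ| ≤ |L| and |𝒰(I)| ≤ |L| for all I ∈ ℐ.  (1)

### 3.2 Completions

For S ⊆ V and I ∈ ℐ, an *I-completion* of S is an inclusion-minimal set Z ⊆ I such that S ∪ Z is dominating.

The first part of the next lemma follows an argument in [1]. The second adapts the subtransversal criterion of Boros, Gurvich and Hammer [3].

**Lemma 2.** Distinct I-completions Z of S give distinct sets prune(S ∪ Z). Given 𝒰(I), the I-completions can be listed with delay polynomial in n + |𝒰(I)|.

*Proof.* By minimality, Z is disjoint from S and lies in every dominating subset of S ∪ Z. Hence Z = prune(S ∪ Z) ∖ S, which proves the first claim.

Since I is independent, every completion contains Z₀ = I ∖ N[S]. Let

ℰ = { N(x) ∩ I : x ∈ V ∖ N[S ∪ Z₀] }.

The completions are exactly the unions of Z₀ with the minimal transversals of ℰ. The vertices x in this definition lie outside I, so every union of members of ℰ belongs to 𝒰(I).

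Let P, Q ⊆ I be disjoint. We claim that ℰ has a minimal transversal containing P and avoiding Q if and only if some U ∈ 𝒰(I) satisfies both of the following:

- (a) for each p ∈ P there is e_p ∈ ℰ with e_p ⊆ U and e_p ∩ P = {p};
- (b) P ∪ (I ∖ (U ∪ Q)) is a transversal of ℰ.

Given such a minimal transversal Z′, choose for each p ∈ P a set e_p ∈ ℰ with e_p ∩ Z′ = {p}. Let U be their union. Then (a) holds, and the set in (b) contains Z′.

Conversely, the set in (b) avoids Q and meets e_p only in p. So every minimal transversal inside it contains P. This proves the claim.

The claim gives a test that runs in time polynomial in n + |𝒰(I)|. Branch on the membership of the vertices of I one at a time, entering only branches that pass the test. Every branch entered leads to an output. ∎

Let 𝒮 be the family of unions of at most 4h sets, each of which is a singleton or has the form D ∖ {t} with t ∈ D ∈ L.

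**Step 3.** For each S ∈ 𝒮 and I ∈ ℐ, list the I-completions Z of S and generate prune(S ∪ Z).

By Lemma 2, at most |L| + 1 completions are examined for each pair (S, I). By (1), the step takes time (n + |L|)^{O(h)}.

### 3.3 The structure of a missing solution

In this subsection, assume that Steps 1–3 finish and that some D* ∈ 𝒟(G) is not in L.

No member of L is contained in D*, so V ∖ D* is a transversal of L. Fix a minimal transversal T ⊆ V ∖ D* of L. For each t ∈ T, fix D_t ∈ L with D_t ∩ T = {t}.

The set V ∖ T is dominating, and prune(V ∖ T) is not in L. It therefore suffices to find T.

**Lemma 3.** For every I ∈ ℐ and every Y ⊆ V with |Y| ≤ 2h, there is a vertex f ∉ Y such that

N(f) ∩ Y = T ∩ Y and N[f] ∩ I ⊆ T.

*Proof.* Each y ∈ Y ∩ T lies outside D*, so it has a neighbour y* ∈ D*. Put

S = (Y ∖ T) ∪ ⋃_{y ∈ Y∩T} ((D_y ∖ {y}) ∪ {y*}).

Then S belongs to 𝒮, is disjoint from T, and dominates Y.

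Suppose that S ∪ (I ∖ T) is dominating. Then S has an I-completion Z ⊆ I ∖ T. The solution prune(S ∪ Z) avoids T, so it is not in L. This is impossible because Step 3 finished.

Hence some vertex f is not dominated by S ∪ (I ∖ T). It follows that f ∉ Y, that f has no neighbour in Y ∖ T, and that N[f] ∩ I ⊆ T. For y ∈ Y ∩ T, the set D_y dominates f but D_y ∖ {y} does not. So y is adjacent to f. ∎

**Lemma 4.** T ∩ I ∈ 𝒰(I) for every I ∈ ℐ.

*Proof.* For t ∈ T ∩ I, apply Lemma 3 with Y = {t}. The resulting vertex f is adjacent to t, so f ∉ I. Moreover t ∈ N(f) ∩ I ⊆ T ∩ I. Take the union over all t ∈ T ∩ I. ∎

Define

𝒜 = { V ∖ N[I ∖ U] : I ∈ ℐ, U ∈ 𝒰(I) }.

The algorithm can compute this family, and |𝒜| ≤ |L|² by (1).

**Lemma 5.** Some A ∈ 𝒜 has the following property. For all Q ⊆ A and Y ⊆ V, each of size at most h, there is f ∈ A ∖ Y with Q ⊆ N(f) and N(f) ∩ Y = T ∩ Y.

*Proof.* Let J be a maximal independent set of G − T, and extend it to some I ∈ ℐ. By maximality, J = I ∖ T. By Lemma 4, the set A = V ∖ N[J] belongs to 𝒜. Since J dominates V ∖ T, we have A ⊆ T.

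Apply Lemma 3 to I and Q ∪ Y. The resulting vertex f lies outside Y and satisfies N(f) ∩ Y = T ∩ Y. It also satisfies N[f] ∩ J = ∅, so f ∈ A. Finally, it is adjacent to all of Q, because Q ⊆ A ⊆ T. ∎

### 3.4 Listing the candidates

Write V = {v₁, …, v_n} and V_j = {v₁, …, v_j}. For A ∈ 𝒜 and 0 ≤ j ≤ n, let 𝒯_j(A) consist of the sets X ⊆ V_j that satisfy:

- **(C1)** For each I ∈ ℐ, there is U ∈ 𝒰(I) with X ∩ I = U ∩ V_j.
- **(C2)** For all Q ⊆ A and Y ⊆ V_j, each of size at most h, there is f ∈ A ∖ Y with Q ⊆ N(f) and N(f) ∩ Y = X ∩ Y.

Membership can be tested in time (n + |L|)^{O(h)}. Also, X ∈ 𝒯_{j+1}(A) implies X ∩ V_j ∈ 𝒯_j(A).

The next lemma is the only place where the hypothesis on G is used.

**Lemma 6.** |𝒯_j(A)| ≤ |L|^{2c}.

*Proof.* Write 𝒯 = 𝒯_j(A), and assume that it is nonempty. Call Y ⊆ V_j *shattered* if every subset of Y equals X ∩ Y for some X ∈ 𝒯.

*Shattered sets are h-rich.* Let Y′ be a subset of a shattered set with |Y′| ≤ h, and let Y₁, …, Y_h ⊆ Y′. Choose X_i ∈ 𝒯 with X_i ∩ Y′ = Y_i. For i = 1, …, h, obtain f_i ∈ A ∖ Y′ by applying (C2) to X_i, with Y′ and Q = {f₁, …, f_{i−1}}. These vertices form the required clique.

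Consequently every shattered set is c-colourable, and so lies in I₁ ∪ … ∪ I_c for some I₁, …, I_c ∈ ℐ.

*Monomials of shattered sets span.* The space of real functions on 𝒯 has dimension |𝒯|. Let x_v be the function with value 1 on sets containing v and 0 on the others. The monomials m_Y = ∏_{v∈Y} x_v, for Y ⊆ V_j, span the space.

If Y is not shattered, some Y₀ ⊆ Y is not of the form X ∩ Y. Then

∏_{v∈Y₀} x_v · ∏_{v∈Y∖Y₀} (1 − x_v) = 0 on 𝒯.

Expanding this identity expresses m_Y through monomials of proper subsets of Y. By induction, the monomials of shattered sets span the space.

*Counting dimensions.* Fix (I₁, …, I_c) ∈ ℐ^c. Every monomial m_Y with Y ⊆ I₁ ∪ … ∪ I_c is a function of the tuple (X ∩ I₁, …, X ∩ I_c). By (C1) and (1), this tuple takes at most |L|^c values. So these monomials span a space of dimension at most |L|^c. Summing over the at most |L|^c choices of (I₁, …, I_c) proves the lemma. ∎

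**Step 4.** For each A ∈ 𝒜, compute 𝒯₀(A), …, 𝒯_n(A) in turn. For the first family, test ∅. To obtain 𝒯_{j+1}(A), test X and X ∪ {v_{j+1}} for each X ∈ 𝒯_j(A). For every X ∈ 𝒯_n(A) such that V ∖ X is dominating, generate prune(V ∖ X).

By Lemma 6, this takes time (n + |L|)^{O(h+c)}.

Every set returned by the algorithm is a new solution. Conversely, suppose that L ≠ 𝒟(G) and that Steps 1–3 finish. Lemmas 4 and 5 show that T ∈ 𝒯_n(A) for some A ∈ 𝒜, so Step 4 returns a new solution. This proves Theorem C. ∎

## 4. Proof of Theorem B(2)

If H is not co-bipartite, then all co-bipartite graphs are H-free, and the result follows from [11].

For co-bipartite H we use a new hard class. Let ℳ consist of the graphs whose vertices can be partitioned into sets B, R and R′ = {r′ : r ∈ R} such that:

- B is a clique;
- R induces a graph Γ of girth at least 5;
- N(r′) = N_Γ[r] for each r ∈ R.

The edges between B and R are arbitrary.

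**Lemma 7.** Every co-bipartite induced subgraph H of a graph in ℳ is tame or exceptional.

*Proof.* Suppose first that H avoids R′. Then H − B is co-bipartite and triangle-free, so it has at most four vertices. Its girth is at least 5, so it is a forest, and H is tame.

Otherwise, partition H into cliques K and K′, with some x = r′ in K′. If |K′| ≤ 2, then H is tame. If not, since N(x) induces a star centred at r, we have K′ = {x, r, s} with s ∈ N_Γ(r). The neighbours of x in K lie in the independent set N_Γ(r). There is therefore at most one, and it is adjacent to r but not to s. ∎

It remains to show that Dom-Enum has no output-polynomial algorithm on ℳ.

By the sparsification lemma [8], ETH gives constants C and ε > 0 such that satisfiability of 3-CNF formulas with p variables and at most Cp clauses cannot be decided in time O(2^{εp}). Fix these constants.

We also use the standard bound that, for 0 < x ≤ m, a set of at most m elements has at most (em/x)^x subsets of size at most x.

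### 4.1 Hard hypergraphs with linearly many vertices

The following is the construction of [11], with one change. We use a field of constant size and reuse evaluation points, which makes the number of vertices linear.

**Lemma 8.** For every δ > 0 there is a constant ρ with the following property. Given a formula φ as above with p sufficiently large, one can construct in time 2^{δp}·p^{O(1)} a hypergraph ℋ with at most ρp vertices and at most 2^{δp} edges such that:

1. if φ is unsatisfiable, ℋ has at most 2^{δp} minimal transversals;
2. if φ is satisfiable, some minimal transversal explicitly encodes a satisfying assignment.

*Proof.* Fix an integer d ≥ 2/δ and a power of two q, to be chosen below. Put b = d·log₂q. By adding fewer than b unused variables, we may assume that p = kb.

Split the variables into k blocks of size b. Let R_i be the set of assignments to block i, and label its q^d elements bijectively by the polynomials over 𝔽_q of degree less than d. The vertex set is the disjoint union of the R_i, so we may take ρ = q^d.

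The *base edges* are the sets R_i and, for each clause, the set of block assignments that make one of its literals true. Their number M is at most (C+1)p. Give each base edge E a point z_E ∈ 𝔽_q, using each point at most M/q + 1 times. The edges of ℋ are the sets

E_a = E ∪ ⋃_{i=1}^{k} { u ∈ R_i : u(z_E) ≠ a_i },

for all base edges E and all a ∈ 𝔽_q^k. For large p, there are at most Mq^k = M·2^{p/d} ≤ 2^{δp} of them.

Fix E. A set X meets every E_a if and only if

> (†) X meets E, or X contains two vertices u, v of one block with u(z_E) ≠ v(z_E).

Sufficiency is immediate. If (†) fails, let a_i be the common value at z_E of the vertices of X ∩ R_i, chosen arbitrarily when this set is empty. Then X misses E_a.

It follows that a set with at most one vertex per block is a transversal exactly when it meets every block and encodes a satisfying assignment. Such a transversal is minimal. This proves statement 2.

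If φ is unsatisfiable, every minimal transversal X therefore contains distinct vertices u, v of one block. Their polynomials agree at fewer than d points. So {u, v} satisfies (†) for all but at most d(M/q + 1) base edges. For each remaining base edge, at most two vertices of X witness (†). By minimality, for large p,

|X| ≤ 2 + 2d(M/q + 1) ≤ βp, where β = 3d(C+1)/q.

There are at most (e·q^d/β)^{βp} such sets. With d fixed, β·log₂(e·q^d/β) tends to 0 as q grows. Choose q so that this quantity is at most δ and β ≤ 1. ∎

### 4.2 A sparse graph with few irredundant sets

A vertex set X is *irredundant* if every x ∈ X has a *private vertex*, that is, a vertex in N[x] ∖ N[X ∖ {x}].

**Lemma 9.** For every η > 0 there is a graph Γ₀ of girth at least 5, on some number γ ≥ 1 of vertices, with at most 2^{ηγ} irredundant sets.

*Proof.* We use Erdős's deletion argument [4]. Choose 0 < θ < 1/3 with (e/(3θ))^{3θ} ≤ 2^η. Take a random graph on m vertices with edge probability m^{−4/5}.

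The expected number of cycles of length 3 or 4 is O(m^{4/5}). The probability that some two disjoint sets, each of size at least θm/2, have no edge between them is at most 4^m·exp(−θ²m^{6/5}/4), which tends to 0. So for large m, some outcome has no such pair and at most m/2 short cycles. Delete a vertex from each short cycle to obtain Γ₀, with γ ≥ m/2.

Split an irredundant set X of Γ₀ into nearly equal parts X₁ and X₂. Choose a private vertex for each member of X₂. These vertices are distinct and lie outside N[X₁]. Hence ⌊|X|/2⌋ < θm/2, and so |X| ≤ 3θγ for large m. There are at most (e/(3θ))^{3θγ} ≤ 2^{ηγ} sets of that size. ∎

### 4.3 The reduction

Suppose that an algorithm solves Dom-Enum on ℳ within (n + |𝒟(G)|)^κ steps, where κ ≥ 1. Fix a small δ > 0. Take ρ from Lemma 8, and take Γ₀ from Lemma 9 with η = δ/(2ρ).

Given φ, construct ℋ. Add fewer than γ vertices lying in no edge, so that its vertex set R has size divisible by γ. Let Γ be a disjoint union of copies of Γ₀ on R. For large p, Γ has at most 2^{η|R|} ≤ 2^{δp} irredundant sets.

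Form G ∈ ℳ from Γ. Its clique B has one vertex for each edge of ℋ, adjacent in R to exactly the elements of that edge.

**Suppose that φ is unsatisfiable.** Let D ∈ 𝒟(G). Choose a minimal subset D₁ ⊆ D dominating R′ and a minimal subset D₂ ⊆ D dominating B. Since N[r′] ⊆ N[r] for all r ∈ R, the set D₁ also dominates R. Hence D = D₁ ∪ D₂.

The set D₁ lies in R ∪ R′. By minimality, X = D₁ ∩ R is irredundant in Γ, and

D₁ ∩ R′ = { r′ : r ∉ N_Γ[X] }.

So there are at most 2^{δp} choices for D₁. The set D₂ is a single vertex of B or a minimal transversal of ℋ, so there are at most 2·2^{δp} choices for it. Therefore n + |𝒟(G)| ≤ 2^{3δp} for large p.

**Suppose that φ is satisfiable.** Let Z be a minimal transversal of ℋ encoding a satisfying assignment. The set Z ∪ R′ dominates G. Its pruning must keep all of Z in order to dominate B. So some D ∈ 𝒟(G) satisfies D ∩ R = Z.

Now run the algorithm on G for 2^{3κδp} steps. If it has not stopped, φ is satisfiable. If it has stopped, φ is satisfiable exactly when D ∩ R encodes a satisfying assignment for some output D.

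This decides φ in time 2^{O(κδp)} for large p, with an absolute constant in the exponent. For sufficiently small δ, this contradicts the choice of ε. Together with Lemma 7, this proves Theorem B(2). ∎
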